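\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newlist{enuma}{enumerate}{1}
\setlist[enuma]{label=(\alph*)}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\Chat}{\widehat{C}}
\newcommand{\Ad}{\operatorname{Ad}}
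\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\HS}{\operatorname{HS}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\actson}{\curvearrowright}
\newcommand{\fc}{_{\mathrm{fc}}}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}

\begin{document}

\begin{center}
{\boldmath\LARGE\bf W$^*$-superrigid property (T) groups\\[0.5ex] with arbitrary center}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We prove that every countable abelian group is the center of continuum many groups with Kazhdan's property~(T) that are W$^*$-superrigid, for isomorphisms as well as for virtual isomorphisms. The main step is a description of the bifinite bimodules between an arbitrary group von Neumann algebra and the von Neumann algebra of a property~(T) central extension of a regular wreath-like product.
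\end{abstract}

\section{Introduction}

A countable group $G$ is \emph{W$^*$-superrigid} if every countable group $\Lambda$ with $L(\Lambda) \cong L(G)$ is isomorphic with $G$. The first groups with this property were found in \cite{IPV10}. They were followed, among others, by the left-right wreath products of \cite{BV12} and the property~(T) wreath-like products of \cite{CIOS21}. All these groups are icc. Being icc with property~(T) is not in itself sufficient, see \cite{Zho26}.

A center is a natural obstacle, because the von Neumann algebra of an abelian group only remembers its cardinality. Nevertheless, Donvil and Vaes proved in \cite[Theorem A]{DV24b} that $\Z[\mathcal{P}^{-1}]$ is the center of infinitely many W$^*$-superrigid groups whenever $\mathcal{P}$ is a set of primes containing~$2$. Their groups are also superrigid for virtual isomorphisms. Independently, Chifan, Fern\'andez Quero, Osin and Tan constructed in \cite{CFQOT25} W$^*$-superrigid groups with property~(T) and center $\Z^n$. To our knowledge, no other infinite center has been realized. In particular, the known infinite centers are all torsion free and of finite rank.

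Our main result says that there is no restriction on the center at all. As in \cite{DV24b}, groups are \emph{commensurable} if they have isomorphic finite index subgroups, and \emph{virtually isomorphic} if they have finite index subgroups whose quotients by suitable finite normal subgroups are isomorphic. A bimodule is \emph{bifinite} if it is finitely generated on both sides, and \emph{faithful} if both actions are faithful. We write $u_g \in L(G)$ and $v_s \in L(\Lambda)$ for the canonical unitaries.

\begin{letterthm}\label{thm.A}
Let $C$ be any countable abelian group. There are $2^{\aleph_0}$ pairwise non virtually isomorphic groups $G$ with property~(T) and $\cZ(G) \cong C$ such that the following holds for every countable group $\Lambda$.
\begin{enuma}
\item If $p \in L(G)$ is a nonzero projection and $\al : L(\Lambda) \to pL(G)p$ is a $*$-isomorphism, there are a surjective homomorphism $\beta : G \to \Lambda$ with finite central kernel $F$ and a unitary $w \in L(G)$ such that
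$$p = |F|^{-1} \sum_{c \in F} u_c \qquad\text{and}\qquad \al(v_{\beta(g)}) = w u_g w^* p \quad\text{for all $g \in G$.}$$
In particular, $L(G) \cong L(\Lambda)$ iff $G \cong \Lambda$.
\item A nonzero bifinite $L(G)$-$L(\Lambda)$-bimodule exists iff $G$ and $\Lambda$ are virtually isomorphic.
\item A faithful bifinite $L(G)$-$L(\Lambda)$-bimodule exists iff $G$ and $\Lambda$ are commensurable.
\end{enuma}
\end{letterthm}

When $C$ is torsion free, (a) forces $p=1$, so that $G$ has the three properties of \cite[Theorem A]{DV24b}. When $C$ has torsion, the projections in (a) cannot be avoided, since the corresponding corner is $L(G/F)$. In Section \ref{sec.lack}, we show that Theorem \ref{thm.A} does not extend from centers to virtual centers, not even to finite ones.

By \cite[Proposition 9.2]{DV24b}, the left-right wreath products used in that paper cannot serve as $G/C$ unless $C$ is $2$-divisible. We use wreath-like products instead. We say that $G$ belongs to \emph{class $\cW$} if $G$ has property~(T) and has an abelian normal subgroup $V$ such that $B = G/V$ is a nontrivial icc subgroup of a hyperbolic group and
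$$V \cong C \oplus A^{(B)} \quad\text{as $B$-modules,}$$
where $A$ is an infinite abelian group, $B$ permutes the copies of $A$ by translation and $B$ acts trivially on $C$. So, $G$ is a central extension by $C$ of a regular wreath-like product in the sense of \cite{CIOS21}.

We call a subgroup $R < G \times \Lambda$ a \emph{virtual graph} if both coordinate projections of $R$ have finite kernel and an image of finite index.

\begin{letterthm}\label{thm.B}
Let $G$ be in class $\cW$, let $\Lambda$ be a countable group and let $H$ be a bifinite $L(G)$-$L(\Lambda)$-bimodule, viewed as a unitary representation of $G \times \Lambda$. Then $H$ is densely spanned by finite-dimensional subspaces, each of which is invariant under a virtual graph. If $H$ is nonzero, $G$ and $\Lambda$ are thus virtually isomorphic.
\end{letterthm}

For a closely related class of groups, \cite[Theorem A]{CFQOT25} shows that $L(G) \cong L(\Lambda)$ implies virtual isomorphism of the groups. Rigidity for arbitrary bifinite bimodules was first obtained in \cite{DV24a}, for cocycle twisted left-right wreath products. It was recently obtained in \cite{OAI26} for cocycle twisted icc property~(T) lattices, with an icc group on the other side.

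We now outline the proofs. In \cite{DV24b,CFQOT25}, one first determines the virtual center of $\Lambda$ and then applies a superrigidity theorem to the twisted group factors in the central decomposition. We work with the group von Neumann algebras directly. In Section \ref{sec.height}, we prove that $G$ has positive \emph{height} with respect to $\Lambda$, a notion from \cite{IPV10}. We use the triple comultiplication, as in \cite{DV24a}. We follow the strategy of \cite{CIOS21}, which combines the normalizer dichotomy of \cite{PV12}, solidity, Popa's orbit equivalence rigidity and his cocycle superrigidity. The orbit equivalence step is done in Section \ref{sec.bernoulli}. In the last step, we apply cocycle superrigidity to a fourfold product modeled on the box norm of \cite{Gow07}, in which the extension cocycle cancels. In Section \ref{sec.virtual}, we pass from positive height to virtual graphs by means of an algebra of Hilbert--Schmidt operators. This needs no information on the virtual center of $\Lambda$.

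In Section \ref{sec.iso}, we deduce (a) and (c) when $G$ is perfect and every isomorphism between finite index subgroups of $G/C$ is inner. In Section \ref{sec.groups}, we construct such groups by a Baire category argument. The proof of Theorem \ref{thm.A} is completed in Section \ref{sec.proof}.

Discrete groups are assumed to be countable and their representations to be unitary. We write $\Gamma\fc$ for the \emph{virtual center} of $\Gamma$, which is the union of the finite conjugacy classes.

\section{Preliminaries}

\subsection{Bifinite bimodules and intertwining-by-bimodules}

A representation of $\Gamma$ that is contained in a multiple of the regular representation extends to $L(\Gamma)$. Its commutant has a canonical trace $\Tr_\Gamma$, which defines the dimension $\dim_\Gamma$. We say that the representation is of \emph{finite type} if a finite multiple suffices. A vector $\xi$ is \emph{$\Gamma$-bounded} if $\eta \mapsto (\langle \eta, s\xi\rangle)_{s \in \Gamma}$ is a bounded operator into $\ell^2(\Gamma)$.

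Bifinite $L(G)$-$L(\Lambda)$-bimodules are the same as representations $\pi$ of $G \times \Lambda$ whose restrictions to $G$ and to $\Lambda$ are of finite type. We call these representations bifinite. The vectors that are bounded for both groups are dense. Denoting by $\rho$ the right regular representation, we can write
\begin{equation}\label{eq.H}
H = p(\C^n \ot \ell^2(\Lambda)) \; , \quad \pi(g,s) = \vphi(g)(1 \ot \rho_s) \; , \quad \vphi(g) = \sum_{s \in \Lambda} \vphi(g)_s \ot v_s \; ,
\end{equation}
where $\vphi$ is a homomorphism to the unitary group of $p(M_n(\C) \ot L(\Lambda))p$. The \emph{height} of $g \in G$ is $h(g) = \max_s \|\vphi(g)_s\|_2$, where we use the Hilbert--Schmidt norm on $M_n(\C)$. Note that $\sum_s \|\vphi(g)_s\|_2^2 \leq n$.

Let $K$ be a finite type representation of $\Gamma$. Its commutant $\cM$ is a corner of a matrix algebra over $L(\Gamma)$. Let $D \subset \cM$ be the von Neumann algebra generated by a group of unitaries $\mathcal{G}$ and let $\Sigma < \Gamma$. Following \cite[Section 2]{Pop03}, we write $D \prec L(\Sigma)$ if $K$ has a nonzero subspace of finite $\Sigma$-dimension that is invariant under $D$ and $\Sigma$. Equivalently, there are finitely many $\Gamma$-bounded vectors $\xi_i,\eta_i$ with
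\begin{equation}\label{eq.popa}
\inf_{a \in \mathcal{G}} \sum_i \sum_{s \in \Sigma} |\langle a \xi_i, s\eta_i \rangle|^2 > 0 \; .
\end{equation}
By approximation, these vectors can be taken from any total set of bounded vectors. We write $D \prec^f L(\Sigma)$ if $Dz \prec L(\Sigma)$ for all nonzero projections $z \in D' \cap \cM$. Finally, $D$ is \emph{amenable relative to} $L(\Sigma)$ if the commutant of $\Sigma$ has a $D$-central state that is normal on $\cM$ and faithful on its center.

\subsection{Virtual graphs}\label{sec.graphs}

By Goursat's lemma, $G$ and $\Lambda$ are virtually isomorphic iff $G \times \Lambda$ contains a virtual graph. They are commensurable iff there is a virtual graph that meets $G$ and $\Lambda$ trivially. Under a homomorphism with finite kernel and an image of finite index, the preimage of the virtual center is the virtual center. So a virtual graph induces an isomorphism between finite index subgroups of $G/G\fc$ and $\Lambda/\Lambda\fc$.

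\subsection{Property (T)}

\begin{lemma}\label{lem.T}
Let $G$ be a group with property~(T).
\begin{enuma}
\item A direct integral of representations of $G$ of bounded finite dimension is a direct sum of finite-dimensional representations.
\item If $S$ is a central extension of $G$, then $[S,S]$ has property~(T).
\item If $G \times \Lambda$ has a nonzero bifinite representation, then $\Lambda$ has property~(T).
\end{enuma}
\end{lemma}
\begin{proof}
(a) By \cite{Wan75}, $G$ has only finitely many representations in each finite dimension, up to unitary equivalence.

(b) Write $G = S/C$ and $R = [S,S]$. The group $R/(R \cap C)$ has finite index in $G$ and thus has property~(T). The group $S/[R,R]C$ is solvable with property~(T), hence finite. So the center of $S/[R,R]$ has finite index, and $R/[R,R]$ is finite by Schur's theorem. By \cite[Theorem 1.7.11]{BHV08}, a central extension of a property~(T) group has property~(T) as soon as its abelianization is finite.

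(c) Let $\si$ be a representation of $\Lambda$ with almost invariant unit vectors $\zeta_k$. By \cite{BV93}, it suffices to find a nonzero finite-dimensional subrepresentation of $\si$. Use \eqref{eq.H} and define $\Lambda$-equivariant isometries $J_k(e_i \ot \delta_s) = e_i \ot \delta_s \ot \si(s^{-1})\zeta_k$. For $x = \sum_s x_s \ot v_s$, the square of the $\Tr_\Lambda$-norm of $(x \ot 1) J_k - J_k x$ equals $\sum_s \|x_s\|_2^2 \|\si(s)\zeta_k - \zeta_k\|^2$, which tends to $0$. So the operators $(p \ot 1)J_k p : H \to H \ot H_\si$ are almost $G$-invariant in that norm, and their norms tend to $\dim_\Lambda(H)^{1/2}$.

Property~(T) and polar decomposition give a nonzero bounded $(G \times \Lambda)$-equivariant operator $H \to H \ot H_\si$. We view it as a vector in $L^2(\pi(G)',\Tr_G) \ot H_\si$. This vector is invariant under $\Ad \pi|_\Lambda \ot \si$, so that $\si$ is not weakly mixing.
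\end{proof}

\subsection{Results from deformation/rigidity theory}

We use the following known results. In (R1) and (R2), $D$ is a von Neumann subalgebra of the commutant $\cM$ of a finite type representation of $\Gamma$. In (R3) and (R4), $B \actson X = X_0^B$ is the Bernoulli action of a nontrivial icc group and $\cN$ is a tracial von Neumann algebra. The base space $X_0$ is always a nonatomic standard probability space.

\begin{enumerate}[label=(R\arabic*)]
\item Assume that $D$ is amenable, that $\Sigma \lhd \Gamma$ and that $\Gamma/\Sigma$ is a subgroup of a hyperbolic group. Then $D \prec^f L(\Sigma)$, or the commutant of $\Sigma$ has a state that is invariant under the normalizer of $D$ in $\cM$. This follows from \cite[Theorem 1.4]{PV12}, applied to group extensions as in \cite[Section 3]{CIK13}, and \cite[Lemma 2.4]{DHI16}.

\item Let $\Sigma_1,\Sigma_2 \lhd \Gamma$. If $D \prec^f L(\Sigma_i)$ for $i=1,2$, then $D \prec^f L(\Sigma_1 \cap \Sigma_2)$, see \cite[Lemma 2.8]{DHI16}. The same holds for relative amenability, see \cite[Proposition 2.7]{PV11}.

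\item Let $D$ be an abelian von Neumann subalgebra of $q(\cN \ovt L^\infty(X))q$ with $D \not\prec \cN$ inside $\cN \ovt (L^\infty(X) \rtimes B)$. Then the relative commutant of $D$ in $q(\cN \ovt (L^\infty(X) \rtimes B))q$ is amenable relative to $\cN \ovt L^\infty(X)$. This solidity result goes back to \cite{CI08}. The present form is \cite[Lemma 6.1]{DV24b}, applied to the trivial action on $D$ of the unitaries in its relative commutant.

\item Assume that $\cN$ is a II$_1$ factor. Let $K \neq 0$ be a module of finite dimension over $\cN \ovt (L^\infty(X) \rtimes B)$, with a commuting representation of a property~(T) group $G$. Then $K$ has a nonzero $G$-invariant subspace that is a module of finite dimension over $\cN \ovt L(B)$ or over $\cN \ovt L^\infty(X)$. See \cite[Corollary 4.3]{IPV10}, which extends \cite[Theorem 4.1]{Pop03}.

\item Let $S$ be a property~(T) group acting with infinite orbits on a countable set $J$. Every $1$-cocycle for $S \actson X_0^J$ with values in the unitary group of a finite von Neumann algebra with separable predual is cohomologous to a homomorphism \cite{Pop05}.
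\end{enumerate}

\subsection{\boldmath Groups in class $\cW$}

Let $G$ be in class $\cW$, with $V$, $B$, $C$ and $A$ as in the introduction. The group $B$ is infinite and has property~(T), so that $G$ is nonamenable. The group $W = G/C$ is icc. Thus $G\fc = \cZ(G) = C$ and $\cZ(L(G)) = L(C)$. We have $\widehat{V} = \Chat \times X$, where $B$ acts trivially on $\Chat$ and by the Bernoulli action on $X = \widehat{A}^B$. This action is essentially free. So, $L(V) \subset L(G)$ is a Cartan subalgebra whose equivalence relation is given by the orbits of $B \actson \widehat{V}$.

\section{Commuting actions over a Bernoulli shift}\label{sec.bernoulli}

The next proposition is a variant of Popa's strong rigidity theorem \cite{Pop04}. It requires no weak mixing of the $G$-action. We let $B \actson X$ be as in (R4) and put $\bB = B^3$, acting on $X^3$. We write $\bB_j < \bB$ for the subgroup of elements with trivial $j$-th coordinate.

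\begin{proposition}\label{prop.bernoulli}
Let $G$ be a property~(T) group and $G \times \bB \actson (\Om,m)$ a measure preserving action on a nonzero standard $\si$-finite measure space. Make the following assumptions.
\begin{enumerate}[label=(\roman*)]
\item The action of $\bB$ has a fundamental domain $Y$ of finite measure.
\item There is a $G$-invariant, $\bB$-equivariant, countable-to-one map $f : \Om \to X^3$ such that $m(E) = \int \#(E \cap f^{-1}(x)) \, dx$ for all Borel sets $E$.
\item None of the spaces $\Om/\bB_j$ has a $G$-invariant subset of finite positive measure.
\end{enumerate}
Then there is a subgroup $S < G \times \bB$ that preserves a set of finite positive measure and whose projection to $G$ has finite kernel and an image of finite index.
\end{proposition}

\begin{proof}
{\bf Step 1:} every $(G \times \bB)$-invariant measurable function $\Psi$ on $\Om \times X^3$ is independent of the second variable. Here, $G$ acts trivially on $X^3$.

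Define the cocycle $c = (c_1,c_2,c_3) : G \times Y \to \bB$ and the induced action on $Y$ by $g * y = c(g,y) g y \in Y$. There is a sequence $g_k \in G$ such that $c_j(g_k,\cdot\,) \to \infty$ in measure for each $j$. Otherwise, we find a finite set $\cT \subset B$ such that $\sum_j m(\{y \mid c_j(g,y) \in \cT\})$ is bounded away from zero. This function of $g$ is a coefficient of $\bigoplus_j L^2(\Om/\bB_j)$, which then has a nonzero invariant vector. That contradicts (iii).

We may assume that $\Psi$ is bounded. Let $\Psi_y$ be the projection of $\Psi(y,\cdot\,)$ onto $L^2(X^3) \ominus \C$. Then $\Psi_{g*y} = c(g,y)\Psi_y$, so that
$$\int_Y \|\Psi_y\|^2 \, dm = \int_Y \langle c(g_k,y)\Psi_y , \Psi_{g_k * y}\rangle \, dm \; .$$
The coefficients of $L^2(X^3) \ominus \C$ tend to zero when all three coordinates in $\bB$ tend to infinity. Approximating $y \mapsto \Psi_y$ by simple functions, we see that the right hand side tends to zero.

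{\bf Step 2:} $L^2(\Om)$ has a nonzero $(G \times \bB)$-invariant subspace of finite $\bB$-dimension.

By (i) and (ii), $L^2(\Om)$ is a module of dimension $m(Y)$ over $L^\infty(X^3) \rtimes \bB$, and this module structure commutes with $G$. It has no nonzero $G$-invariant submodule of finite dimension over $L^\infty(X^3) \rtimes \bB_j$. Indeed, the canonical trace on the commutant of this algebra restricts to the quotient measure on $L^\infty(\Om/\bB_j)$. If $e$ is the projection onto such a submodule, the density of $a \mapsto \Tr(ea)$ is a nonzero $G$-invariant function in $L^1(\Om/\bB_j)$, contradicting (iii).

We now apply (R4) to each of the three tensor factors of $(L^\infty(X) \rtimes B)^{\ovt 3}$ in turn, each time to the subspace obtained before. At the $j$-th stage, a subspace as in the second alternative of (R4) would generate a $G$-invariant module of finite dimension over $L^\infty(X^3) \rtimes \bB_j$. So at each stage we replace one factor $L^\infty(X) \rtimes B$ by $L(B)$, and we end with $L(\bB)$.

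{\bf End of the proof.} Let $P$ be the projection onto the subspace of step 2. The square of the Hilbert--Schmidt norm of $P 1_Y$ equals $\Tr_{\bB}(P) < \infty$. So, $(P\xi)(\om) = \langle \xi, k_\om\rangle$ for an equivariant map $\Om \to L^2(\Om) : \om \mapsto k_\om$ that is not a.e.\ zero. Put
$$E(\om,r) = \{\om' \in \Om \mid \|k_{\om'} - k_\om\| < r\} \; .$$
For each rational $r>0$, step 1 says that $\#(E(\om,r) \cap f^{-1}(x))$ does not depend on $x$. By (ii), $m(E(\om,r))$ is therefore an integer or $+\infty$. By separability of $L^2(\Om)$, it is nonzero for a.e.\ $\om$. When $k_\om \neq 0$, it is finite for $r < \|k_\om\|/2$, because $\om' \mapsto \langle k_\om,k_{\om'}\rangle$ is square integrable. Letting $r \to 0$, we find $\eta \in L^2(\Om)$ such that $\Om_0 = \{\om \mid k_\om = \eta\}$ satisfies $1 \leq m(\Om_0) < \infty$.

Let $S$ be the stabilizer of $\eta$. Any two translates of $\Om_0$ are equal or disjoint. Since $\bB$ has a fundamental domain, $S \cap \bB$ is finite. Since $\Om/\bB$ has finite measure, the image of $\Om_0$ in $\Om/\bB$ has only finitely many $G$-translates. So the projection of $S$ to $G$ has finite index.
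\end{proof}

\section{Positivity of the height}\label{sec.height}

\begin{theorem}\label{thm.height}
Let $G$ be in class $\cW$. Every nonzero bifinite representation of $G \times \Lambda$ has a nonzero subrepresentation whose height satisfies $\inf_{g \in G_0} h(g) > 0$ for a finite index subgroup $G_0 < G$.
\end{theorem}

\subsection{The triple comultiplication}

Fix a nonzero bifinite representation $\pi$ on $H$ and write $Z = \cZ(L(\Lambda))$. By \cite[Proposition 2.1]{DV24b}, every bifinite bimodule is a direct sum of bimodules on which the two centers act by the same algebra of operators. So we may assume that there are a projection $z_0 \in Z$ and a surjective normal homomorphism $L(C) \to Z z_0 : u_c \mapsto \zeta_c$ with $\pi(\zeta_c) = \pi(c)$. Cutting down once more, we may assume that the functional $u_c \mapsto \tau(\zeta_c)$ has a bounded density on $\Chat$. Parseval's identity then gives a constant $\kappa_0$ with
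\begin{equation}\label{eq.bessel}
\sum_{c \in C} |\tau(\zeta_c^* x)|^2 \leq \kappa_0 \|E_Z(x)\|_2^2 \quad\text{for all $x \in L(\Lambda)$.}
\end{equation}
The conjugate representation $\overline{\pi}$ has the same properties. We prove that $\pi$ itself now satisfies the conclusion of Theorem \ref{thm.height}.

Put $(\pi_1,\pi_2,\pi_3) = (\overline{\pi},\pi,\overline{\pi})$, acting on $H_1,H_2,H_3$. On $H_1 \ot H_2 \ot H_3$, we have a representation of $\bG = G^3$. It commutes with the diagonal representation $\si$ of $\Lambda$, which extends to $L(\Lambda)$. With the notation of \eqref{eq.H}, define
$$K = (\id \ot \si)(p)(\C^n \ot H_1 \ot H_2 \ot H_3) \quad\text{and}\quad \theta(g) = (\id \ot \si)(\vphi(g)) \; .$$
Then $K$ is a finite type representation of $\bG$, and $\theta$ is a representation of $G$ in its commutant $\cM$.

The space $K$ is nonzero. Indeed, let $z = \sum_s z_s v_s$ be the central support of $p$. Then $s \mapsto z_s$ is a diagonal coefficient of a multiple of $\pi|_\Lambda$. So a multiple of $\si$ contains a vector $\xi$ with $\langle \si(s)\xi,\xi\rangle = \overline{z_s} z_s \overline{z_s}$. We get $\langle \si(z)\xi,\xi\rangle = \sum_s |z_s|^4 > 0$.

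For a subgroup $\Sigma < G$, we denote by $\bG_j(\Sigma)$ the group of elements of $\bG$ whose $j$-th coordinate lies in $\Sigma$. We put $\bV = V^3$, $\bB = B^3$ and $\bX = \widehat{\bV} = \Chat^3 \times X^3$.

\begin{lemma}\label{lem.K}
The following holds for every $j \in \{1,2,3\}$.
\begin{enuma}
\item The commutant of $\bG_j(V)$ on $K$ has no state that is invariant under $\Ad\theta(G)$.
\item We have $\theta(V)'' \not\prec L(\bG_j(C))$.
\item If $h(g_k) \to 0$ and $\xi,\eta \in K$, then $\langle \theta(g_k)(1 \ot a \ot a')\xi,\eta\rangle \to 0$ uniformly over all contractions $a$ on $H_1$ and $a'$ on $H_2 \ot H_3$.
\end{enuma}
\end{lemma}
\begin{proof}
For ease of notation, take $j=3$.

(a) Apply Fell's absorption principle to $\pi_3|_\Lambda$. As a representation of $\Lambda \times \bG_3(\{e\})$, the space $H_1 \ot H_2 \ot H_3$ is then contained in a multiple of the regular representation. So the same holds for $K$ as a representation of $G \times \bG_3(\{e\})$. By compression, we obtain a $G$-equivariant unital positive map from $\ell^\infty(G)$ to the commutant of $\bG_3(\{e\})$. Averaging over the abelian group $V$ in the third coordinate, we may assume that it takes values in the commutant of $\bG_3(V)$. An invariant state would make $G$ amenable.

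(b) We first claim that $\vphi(V)'' \not\prec L(\Sigma)$ whenever $\Sigma$ is the centralizer of a finite index subgroup $\Lambda_0 < \Lambda$. Write $H$ as a submodule of a finite multiple of $\ell^2(G)$. Then $\Lambda$ acts through a normal homomorphism $\psi$ from $L(\Lambda)$ to a corner of a matrix algebra over $L(G)$. If the claim fails, $L(V) \prec \psi(L(\Sigma))$. Passing to relative commutants \cite[Lemma 3.5]{Vae07}, we get that $\psi(L(\Lambda_0)) \prec L(V)$. So $L(\Lambda_0)$ has a type~I summand and $\Lambda$ is amenable. By Lemma \ref{lem.T}(c), $\Lambda$ is finite. Then $H$ is finite-dimensional, which is impossible because $G$ is infinite.

Take $\xi = e_l \ot \xi_1 \ot \xi_2 \ot \xi_3$ and $\eta = e_i \ot \eta_1 \ot \eta_2 \ot \eta_3$, where all $\xi_r,\eta_r$ are bounded for both $G$ and $\Lambda$. The projections of such vectors onto $K$ form a total set of $\bG$-bounded vectors. For $\mathbf{g} = (g_1,g_2,g_3) \in \bG$, we have
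$$\langle \theta(g)\xi,\mathbf{g}\eta\rangle = \sum_s (\vphi(g)_s)_{il} \prod_{r=1}^3 \langle \pi_r(s)\xi_r,\pi_r(g_r)\eta_r\rangle \; .$$
The matrix $\langle \pi_1(s)\xi_1,\pi_1(g_1)\eta_1\rangle$ defines a bounded operator $\ell^2(\Lambda) \to \ell^2(G)$. Summing first over $g_1$ and then over $g_2$, we find a constant $\kappa_1$ with
\begin{equation}\label{eq.estimate}
\sum_{\mathbf{g} \in \bG_3(C)} |\langle \theta(g)\xi,\mathbf{g}\eta\rangle|^2 \leq \kappa_1 \sum_s \|\vphi(g)_s\|_2^2 \, \kappa(s) \; , \quad\text{where}\quad \kappa(s) = \sum_{c \in C} |\langle \pi_3(s)\xi_3,\pi_3(c)\eta_3\rangle|^2 \; .
\end{equation}
Take $y \in L(\Lambda)$ such that $\langle \pi_3(x)\xi_3,\eta_3\rangle = \tau(xy)$ for all $x \in L(\Lambda)$. By \eqref{eq.bessel}, $\kappa(s) \leq \kappa_0 \|E_Z(v_s y)\|_2^2$. Also, $\|E_Z(v_t)\|_2^{-2}$ is the number of conjugates of $t$. Fix $\eps > 0$. Approximating $y$ by a finite sum, we find $k \in \N$ and a finite set $\cT \subset \Lambda$ such that $\kappa(s) \leq \eps$, unless some element of $s\cT$ has at most $k$ conjugates.

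By Lemma \ref{lem.T}(c), $\Lambda$ is finitely generated. So the intersection $\Lambda_0$ of all subgroups of index at most $k$ has finite index. Denoting its centralizer by $\Sigma$, we have $\kappa(s) \leq \eps$ outside $\Sigma\cT^{-1}$. By the claim, there are $g \in V$ for which $\sum_{s \in \Sigma\cT^{-1}} \|\vphi(g)_s\|_2^2$ is arbitrarily small. Since $\kappa$ is bounded and $\eps$ is arbitrary, we can choose $g \in V$ that makes \eqref{eq.estimate} arbitrarily small, simultaneously for finitely many pairs $(\xi,\eta)$. Now (b) follows from \eqref{eq.popa}.

(c) By density, it suffices to consider $\xi = e_l \ot \xi_1 \ot \xi'$ and $\eta = e_i \ot \eta_1 \ot \eta'$ in $\C^n \ot H_1 \ot (H_2 \ot H_3)$, with $\eta_1$ and $\eta'$ being $\Lambda$-bounded. The coefficient is then at most
$$h(g_k) \sum_s |\langle s a \xi_1,\eta_1\rangle| \, |\langle s a'\xi',\eta'\rangle| \; .$$
By the Cauchy--Schwarz inequality, this sum is bounded independently of $a$ and $a'$.
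\end{proof}

\begin{lemma}\label{lem.structure}
There are a nonzero $(G \times \bG)$-invariant subspace $K_0 \subset K$, an integer $d$, a measure preserving action $G \times \bB \actson (\Om,m)$ and a map $f : \Om \to \bX$ with the following properties.
\begin{enuma}
\item $K_0 \cong L^2(\Om;\C^d)$, the algebra $L(\bV) = L^\infty(\bX)$ acts by multiplication through $f$, and $G \times \bG$ normalizes $L^\infty(\Om)$ and induces the given action.
\item Conditions (i), (ii) and (iii) of Proposition \ref{prop.bernoulli} hold, with $\bX$ in the place of $X^3$.
\end{enuma}
\end{lemma}
\begin{proof}
By (R1), (R2) and Lemma \ref{lem.K}(a), every amenable von Neumann subalgebra of $\cM$ that is normalized by $\theta(G)$ satisfies $\prec^f L(\bV)$. This applies to $D = \theta(V)''$. Put $Q = D' \cap \cM$.

{\bf Step 1:} $Q$ is amenable. Realize $\cM$ as a corner of a matrix algebra over $L(\bG)$. Let $z \in \cZ(Q)$ be a nonzero projection. Since $Dz \prec L(\bV)$ and both algebras are abelian, we find a projection $q \in L(\bV)$, a unital normal homomorphism $\psi : D \to L(\bV)q$ and a nonzero partial isometry $w$, given by a column over $L(\bG)$, such that $ww^* \leq z$, $w^* w \leq q$ and $aw = w\psi(a)$ for all $a \in D$.

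Put $Q_1 = \psi(D)' \cap qL(\bG)q$ and $e = w^* w$. Then $e \in Q_1$, $ww^* \in Q$ and $w^* Q w = eQ_1 e$. The center of $Q_1$ is contained in $L(\bV)q$. Making $q$ smaller, we may thus assume that $e$ has full central support in $Q_1$. Lemma \ref{lem.K}(b) then implies that $\psi(D) \not\prec L(\bG_j(C))$ for all $j$. Since $\bG_j(C)$ is normal, this amounts to the existence of unitaries $a_k \in \psi(D)$ with
$$\|E_{L(\bV \cap \bG_j(C))}(a_k u_g)\|_2 \to 0 \quad\text{for all $g \in \bV$.}$$
This condition only involves $L(\bV)$. So the same non-intertwining holds when $\bG$ is replaced by the split extension $\bG^0 = (C \times (A \wr B))^3$. By (R3) and (R2), the algebra $Q_1^0 = \psi(D)' \cap qL(\bG^0)q$ is amenable relative to $L(\bV)$, and hence amenable.

Restrict the orbit relation of $\bB \actson \bX$ to the support of $q$. Let $\cS$ be the subrelation of pairs that are not separated by $\psi(D)$. Then $Q_1^0$ is the von Neumann algebra of $\cS$, while $Q_1$ is the von Neumann algebra of $\cS$ twisted by a $2$-cocycle. By \cite{CFW81}, $\cS$ is hyperfinite, so that $Q_1$ is amenable. So $Qz$ has a nonzero amenable corner for every $z$, which proves step 1.

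{\bf Step 2:} construction of $\Om$. Since $\theta(G)$ normalizes $Q$, we now have $Q \prec^f L(\bV)$. So $Q$ is of type~I. Choose $d$ such that the type I$_d$ summand of $Q$ is nonzero and let $K_0$ be the range of the corresponding central projection $z_d$. This subspace is invariant under $G \times \bG$.

Take $z \leq z_d$ in step 1. Then $Q_1$ is of type~I, so that $\cS$ has finite classes. A fundamental domain for $\cS$ gives a projection $q_1 \in L(\bV)$ with $q_1 Q_1 q_1 = L(\bV)q_1$. Being abelian, $q_1$ is subequivalent to $e$ in $Q_1$. Multiplying $w$ by a partial isometry in $Q_1$, we obtain $w^* w = q_1$ and $w^* Q w = L(\bV)q_1$. Then $ww^*$ is an abelian projection in $Q$. Its central support $z'$ satisfies $\cZ(Q)z' \cong L(\bV)q_1$ and $z' K \cong \C^d \ot q_1\ell^2(\bG)$.

By maximality, there are countably many Borel sets $Y_i \subset \bX$ such that, with $Y = \bigsqcup_i Y_i$, we have $\cZ(Q)z_d = L^\infty(Y)$ and
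$$K_0 \cong \bigoplus_i \C^d \ot 1_{Y_i}\ell^2(\bG) \cong L^2(Y \times \bB;\C^d) \; .$$
Here $\bG$ acts on the right. Put $\Om = Y \times \bB$, with the product $m$ of the Haar measure and the counting measure. The algebra $L(\bV)$ acts through $f(y,b) = b^{-1}y$. Since $\bB \actson \bX$ is essentially free, $\cZ(Q)$ and $L(\bV)$ together generate $L^\infty(\Om)$. So $G \times \bG$ normalizes $L^\infty(\Om)$. The induced action factors through $G \times \bB$. It preserves $m$, because $d \, m(E) = \dim_{\bV}(1_E K_0)$.

Condition (i) holds because $d \, m(Y) = \dim_{\bG} K_0$, and (ii) holds by construction. A set violating (iii) would give a nonzero $\theta(G)$-invariant projection of finite trace in the commutant of $\bG_j(V)$. This contradicts Lemma \ref{lem.K}(a).
\end{proof}

\subsection{Proof of Theorem \ref{thm.height}}

Disintegrate the space $\Om$ of Lemma \ref{lem.structure} over $\Chat^3$, on which $G \times \bB$ acts trivially. The invariant vectors of a direct integral of representations form the direct integral of the spaces of invariant vectors. So almost every nonzero fiber $\Om_\mu$ satisfies the assumptions of Proposition \ref{prop.bernoulli}. The resulting subgroups have property~(T). They are thus finitely generated and countable in number. One of them, say $S$, has a nonzero invariant vector in $L^2(\Om_\mu)$ for a nonnegligible set of $\mu$. So there is an $S$-invariant set $\Om_0 \subset \Om$ of finite positive measure. Let $G_0 < G$ be the projection of $S$, which has finite index.

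Each of the three projections $S \to B$ has infinite image. Otherwise, the image of $\Om_0$ in some $\Om/\bB_j$ has finitely many $G$-translates, contradicting (iii). Hence $S \actson X^3$ is ergodic, and the $S$-invariant function $x \mapsto \#(\Om_0 \cap f^{-1}(x))$ only depends on the coordinate in $\Chat^3$. Making $\Om_0$ smaller, we may assume that this function is a nonzero multiple of the indicator function of $U \times X^3$, with $U \subset \Chat^3$ nonnegligible. So for some $N \in \N$, we have an isomorphism of $L(\bV)$-modules
$$1_{\Om_0}K_0 \cong L^2(U \times X^3;\C^N) \; .$$
The preimage $\widetilde{S} < G \times \bG$ of $S$ acts on this space by $(t\xi)(x) = \gamma(t,x)\xi(t^{-1}x)$, where $\gamma(t,x)$ is a unitary $N \times N$ matrix. We put $\gamma(t,x) = 0$ when $x \notin U \times X^3$.

Write the points of $\bX$ as $(x,y) \in \widehat{V} \times \widehat{V}^2$ and define
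$$\gamma^\Box(t;x,x',y,y') = \gamma(t;x,y) \ot \overline{\gamma(t;x',y)} \ot \overline{\gamma(t;x,y')} \ot \gamma(t;x',y') \; .$$
This is a unitary cocycle on the set where all four pairs belong to $U \times X^3$. That set has the form $U^\Box \times X^6$. By the Cauchy--Schwarz inequality, $U^\Box \subset \Chat^6$ is nonnegligible. When $t \in \bV$, the function $\gamma(t;x,y)$ is the product of a character in $x$ and a character in $y$, so that $\gamma^\Box(t;\cdot\,) = 1$. Therefore $\gamma^\Box$ is a cocycle for $S = \widetilde{S}/\bV$. It defines a representation $\si^\Box$ of $S$ on $L^2(U^\Box \times X^6;\C^{N^4})$.

View $\gamma^\Box$ as a cocycle for $S \actson X^6$ with values in the unitary group of $L^\infty(U^\Box) \ot M_{N^4}(\C)$. By (R5), it is cohomologous to a homomorphism. By Lemma \ref{lem.T}(a), $\si^\Box$ has a nonzero finite-dimensional subrepresentation.

Assume that $g_k \in G_0$ and $h(g_k) \to 0$. Choose $t_k \in \widetilde{S}$ with first coordinate $g_k$. Apply Lemma \ref{lem.K}(c) to the constant basis vectors of $L^2(U \times X^3;\C^N)$. We get that
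\begin{equation}\label{eq.cut}
\sup_{\|a\|_\infty , \|a'\|_\infty \leq 1} \Bigl| \int \gamma(t_k;x,y)_{il} \, a(x) \, a'(y) \, dx \, dy \Bigr| \to 0 \quad\text{for all $i,l$.}
\end{equation}
Consider a coefficient of $\si^\Box(t_k)$ between two vectors that are each the product of a basis vector and of bounded functions of the single variables $x,x',y,y'$. For fixed $x',y'$, the integrand is an entry of $\gamma(t_k;x,y)$, times a function of $x$, times a function of $y$, and these functions are uniformly bounded. By \eqref{eq.cut}, the coefficient tends to zero. Such vectors are total, so that $\si^\Box(t_k) \to 0$ weakly. This is incompatible with the existence of a nonzero finite-dimensional subrepresentation. \qed

\section{\boldmath Virtual isomorphism W$^*$-superrigidity}\label{sec.virtual}

Let $G$ be in class $\cW$ and let $\pi$ be a representation of $G \times \Lambda$ on $H$. We call a nonzero closed subspace $H_0 \subset H$ a \emph{block} if any two of its translates under $G \times \Lambda$ are equal or orthogonal, and if its stabilizer in $G$ equals $C$.

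\begin{theorem}\label{thm.blocks}
Let $G$ be in class $\cW$. Every bifinite representation of $G \times \Lambda$ is the orthogonal direct sum of a family of blocks that is permuted by $G \times \Lambda$.
\end{theorem}

We first record a dimension count. Let $H$ be bifinite and let $H_0$ be a nonzero closed subspace whose translates are equal or orthogonal, with stabilizer $S < G \times \Lambda$. Then
\begin{equation}\label{eq.index}
\text{the projections of $S$ to $G$ and to $\Lambda$ have finite index.}
\end{equation}
Indeed, the distinct $\Lambda$-translates of the closed span of $\pi(G)H_0$ are orthogonal and have the same positive $G$-dimension. So they are finite in number, and this number is the index of the projection of $S$ to $\Lambda$. The other half follows by symmetry.

\begin{proof}[Proof of Theorem \ref{thm.blocks}]
By maximality, it suffices to find one block in a nonzero bifinite $H$. By Theorem \ref{thm.height}, we may assume that $h(g) \geq \eps > 0$ for all $g$ in a finite index subgroup $G_0 < G$.

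We use \eqref{eq.H} and view Hilbert--Schmidt operators on $\C^n \ot \ell^2(\Lambda)$ as matrices $(T_{s,t})_{s,t \in \Lambda}$ with entries in $M_n(\C)$. For a finite set $\cT \subset \Lambda$, let $P_\cT$ be the orthogonal projection onto the matrices supported in the band $\{(s,t) \mid st^{-1} \in \cT\}$. Put $U_g T = \vphi(g)T\vphi(g)^*$. The operators $P_\cT$ and $U_g$ commute with $\Ad(1 \ot \rho)$, which is a multiple of the regular representation of $\Lambda$. Define
$$\cF = \Bigl\{T \in \HS(H) \Bigm| \lim_{\cT \uparrow \Lambda} \sup_{g \in G} \|(1-P_\cT)U_g T\|_2 = 0 \Bigr\} \; .$$
This subspace is $\|\cdot\|_2$-closed and invariant under $\Ad\pi(G \times \Lambda)$. It is a $*$-algebra, because products and adjoints of band matrices are band matrices.

{\bf Step 1:} $\cF \neq \{0\}$. Write $P = P_{\{e\}}$. We have $\Tr_\Lambda(P) = n^2$ and
$$\Tr_\Lambda(P U_g P U_g^*) = \sum_s \|\vphi(g)_s\|_2^4 \geq \eps^4 \quad\text{for all $g \in G_0$.}$$
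So the element of minimal $\Tr_\Lambda$-norm in the closed convex hull of $\{U_g P U_g^* \mid g \in G_0\}$ is nonzero and $G_0$-invariant. Take one of its nonzero spectral projections of finite trace, and let $P_1$ be the join of the finitely many $G$-conjugates of that projection. The range of $P_1$ is a nonzero $(G \times \Lambda)$-invariant subspace of $\HS(H)$, and $\Tr_\Lambda(P_1) < \infty$.

Let $T$ be a $\Lambda$-bounded vector in this range. All $U_g T$ are $\Lambda$-bounded with the same bound $\kappa$. Hence
$$\|(1-P_\cT)U_g T\|_2^2 \leq \kappa^2 \Tr_\Lambda(P_1(1-P_\cT)) \to 0$$
uniformly in $g$, and $T \in \cF$.

{\bf Step 2:} $\vphi(c)\cF \subset \cF$ for $c \in C$, and $\vphi(g)\cF \perp \cF$ for $g \in G \setminus C$.

Let $y = \sum_s y_s \ot v_s$ and let $T_1,T_2$ be in the range of $P_\cT$. Writing $\|y\|_2^2 = \sum_s \|y_s\|_2^2$, we have
$$\|yT_1\|_2 \leq |\cT| \, \|y\|_2 \|T_1\|_2 \quad\text{and}\quad |\langle yT_1,T_2\rangle| \leq \sum_{s \in \cT\cT^{-1}} \|y_s\|_2 \|T_1\|_2 \|T_2\|_2 \; .$$
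For $c \in C$, we have $U_g(\vphi(c)T) = \vphi(c)U_g T$. Approximating $\vphi(c)$ by finite sums, the first statement follows from the first inequality.

When $g \notin C$, choose $g_k \in G$ with $g_k g g_k^{-1} \to \infty$. Then $\vphi(g_k g g_k^{-1}) \to 0$ weakly, so that each of its Fourier coefficients tends to zero. For $T,T' \in \cF$, we have
$$\langle \vphi(g)T,T'\rangle = \langle \vphi(g_k g g_k^{-1})U_{g_k}T, U_{g_k}T'\rangle \; .$$
By the definition of $\cF$ and the second inequality, the right hand side tends to zero.

{\bf End of the proof.} The norm closure $\cA$ of $\cF$ is a nonzero C$^*$-algebra of compact operators. It is thus a direct sum of algebras $\mathcal{K}(L_i) \ot 1$, acting on orthogonal subspaces $L_i \ot \C^{m_i}$ of $H$ with $m_i < \infty$. These subspaces are permuted by $G \times \Lambda$. Since $\cF$ is $\|\cdot\|_2$-closed, it is a dense ideal in $\cA$. So it contains all finite rank elements of $\cA$.

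Fix one subspace $H_0 = L_i \ot \C^{m_i}$ and let $G_1$ be its stabilizer in $G$. By step 2, $\vphi(C)\cA \subset \cA$, so that $C \subset G_1$. Every $g \in G_1$ acts on $H_0$ as an elementary tensor $a_g \ot b_g$ of unitaries. Again by step 2, the matrix $b_g$ has trace zero when $g \notin C$. So the matrices $b_g$ belonging to distinct cosets of $C$ are orthogonal, and $[G_1:C] \leq m_i^2$. By \eqref{eq.index}, the finite group $G_1/C$ is normalized by a finite index subgroup of the icc group $W$. Hence $G_1 = C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.B}]
By Theorem \ref{thm.blocks}, it suffices to treat a block $H_0 \subset H$. Let $S < G \times \Lambda$ be its stabilizer and put $R = [S,S]$. By \eqref{eq.index}, $S/C$ is isomorphic with a finite index subgroup of $\Lambda$. By Lemma \ref{lem.T}, the groups $\Lambda$ and $R$ have property~(T). Finite index subgroups of $G$ and $\Lambda$ have finite abelianization. So both projections of $R$ have an image of finite index.

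The representation of $G$ induced from the $C$-representation $H_0$ is contained in $H$. Its center valued dimension is the multiplicity function of $H_0$ on $\Chat$, which is thus bounded. Since $R$ commutes with $C$, it follows from Lemma \ref{lem.T}(a) that $H_0$ is a direct sum of finite-dimensional $R$-invariant subspaces. The coefficients of $\pi|_G$ and $\pi|_\Lambda$ vanish at infinity. So $R \cap G$ and $R \cap \Lambda$ are finite, and $R$ is a virtual graph.
\end{proof}

\section{\boldmath Isomorphism W$^*$-superrigidity and commensurability}\label{sec.iso}

We consider the following condition on an icc group $W$.
\begin{itemize}
\item[$(*)$] Every isomorphism between finite index subgroups of $W$ is the restriction of an inner automorphism of $W$.
\end{itemize}

\begin{theorem}\label{thm.generic}
Let $G$ be in class $\cW$ and assume that $W = G/C$ satisfies $(*)$.
\begin{enuma}
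\item If $G$ is perfect, then $G$ satisfies the conclusion of Theorem \ref{thm.A}(a).
\item If there is a faithful bifinite $L(G)$-$L(\Lambda)$-bimodule, then $G$ and $\Lambda$ are commensurable.
\end{enuma}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm.generic}(a)]
Define a representation of $G \times \Lambda$ on $H = p\ell^2(G)$ by $\pi(g,s)\xi = \al(v_s)\xi u_g^*$. Cutting by spectral projections of the center valued trace $E_{L(C)}(p)$, we write $H$ as a direct sum of bifinite representations. So Theorem \ref{thm.blocks} decomposes $H$ into blocks. Choose representatives $(H_i)_{i \in I}$ for the $G$-orbits of these blocks.

Let $n_i$ be the multiplicity function of the right $L(C)$-module $H_i$. Computing the center valued dimension of the right $L(G)$-module $H$, we get $\sum_i n_i = E_{L(C)}(p) \leq 1$. So the $n_i$ are mutually orthogonal projections $p_i \in L(C)$. Then $E_{L(C)}(p)$ is a projection, which forces $p = \sum_i p_i$. The $G$-translates of $H_i$ span $p_i\ell^2(G)$.

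Let $w_i \in H_i$ be the image of $p_i$ under an $L(C)$-module isomorphism $p_i\ell^2(C) \cong H_i$. Since $H_i u_g \perp H_i$ for $g \notin C$, we have $w_i^* w_i = p_i$. So $w_i$ is a unitary in $L(G)p_i$. After conjugating $\al$ by $\sum_i w_i^*$, we may assume that $H_i = p_i\ell^2(C)$. The blocks inside $p_i\ell^2(G)$ are then indexed by $W$, and they are permuted by $\Lambda$. This gives homomorphisms $\delta_i : \Lambda \to W$ such that
$$\al(v_s)p_i \in L(C)u_g \quad\text{whenever $\delta_i(s) = gC$.}$$
Since $\al$ is surjective, so is $\delta_i$. As $W$ is icc, $\Lambda\fc \subset \Ker\delta_i$. Conversely, if $\delta_i(s) = e$, then $\al(v_s)p_i$ is central. So $\al(v_t)p_i$ is the same nonzero element for all conjugates $t$ of $s$, which implies that $s \in \Lambda\fc$. All $\delta_i$ thus have the same kernel. By $(*)$, they differ by inner automorphisms. After a further conjugation by a unitary of the form $\sum_i u_{g_i}p_i$, we may assume that they are all equal to one homomorphism $\delta$.

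Put $S = \{(g,s) \in G \times \Lambda \mid gC = \delta(s)\}$. The map $(g,s) \mapsto \al(v_s)u_g^*$ is a homomorphism from $S$ to the unitary group of the abelian algebra $L(C)p$. So $\al(v_s) = u_g p$ for all $(g,s) \in [S,S]$. Since $G$ is perfect, $[S,S]$ projects onto $G$. Since $\al$ is injective, $[S,S]$ is the graph of a homomorphism $\beta : G \to \Lambda$, and $\al(v_{\beta(g)}) = u_g p$. These elements generate $L(G)p$, so that $\beta$ is surjective.

The kernel $F = \{g \in G \mid u_g p = p\}$ is finite and normal, hence contained in $G\fc = C$. Put $p_F = |F|^{-1}\sum_{c \in F}u_c$ and note that $p \leq p_F$. The composition of the isomorphisms $L(G)p_F \cong L(G/F) \cong L(\Lambda) \cong L(G)p$ is given by $x \mapsto xp$. Its injectivity implies that $p = p_F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.generic}(b)]
Let $H$ be such a bimodule. For a virtual graph $R < G \times \Lambda$, we denote by $R^\infty$ the intersection of its finite index subgroups. We claim that the finite set $\Sigma = R^\infty \cap (G \cup \Lambda)$ does not depend on $R$.

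Let $R'$ be another virtual graph and put
$$T = \{(g,s,g') \mid (g,s) \in R \, , \, (g',s) \in R'\} \; .$$
The three coordinate projections of $T$ have finite kernel and an image of finite index. In particular, $T$ has property~(T). By Section \ref{sec.graphs} and $(*)$, there is a $g_0 \in G$ with $g'C = g_0 g g_0^{-1}C$ for all $(g,s,g') \in T$. The homomorphism $T \to C : (g,s,g') \mapsto g'^{-1}g_0 g g_0^{-1}$ has finite image, by property~(T). The images of its kernel in $R$ and in $R'$ have finite index and are conjugate by $g_0$. So, $R'^\infty = g_0 R^\infty g_0^{-1}$. The finite group $R \cap G$ has a normalizer of finite index in $G$, and thus lies in $C$. So $g_0$ commutes with $\Sigma$, and the claim follows.

Every virtual graph $R$ is finitely generated. By Malcev's theorem, $R^\infty$ acts trivially in each finite-dimensional representation of $R$. By the claim and Theorem \ref{thm.B}, $\Sigma$ acts trivially on $H$. As $H$ is faithful, $\Sigma = \{e\}$. So a finite index subgroup of $R$ meets the finite groups $R \cap G$ and $R \cap \Lambda$ trivially.
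\end{proof}

\section{Wreath-like products with trivial commensurator}\label{sec.groups}

Property~(T) wreath-like products with a base of infinite rank were obtained in \cite[Section 2.3]{CIOS21} from the Rips construction and Dehn filling. We need a perfect one.

\begin{lemma}\label{lem.E}
There is a perfect property~(T) group $E$ with an abelian normal subgroup $M$ such that $B = E/M$ is a nontrivial icc subgroup of a torsion free hyperbolic group and $M$ is a free $\Z[B]$-module of infinite rank.
\end{lemma}
\begin{proof}
By \cite{Ols93}, any two non-elementary torsion free hyperbolic groups have a common quotient of the same kind. Apply this to a torsion free uniform lattice in $\mathrm{Sp}(2,1)$ and the fundamental group of a hyperbolic integral homology $3$-sphere. We obtain a non-elementary torsion free hyperbolic group $\Gamma_0$ that is perfect and has property~(T). By \cite[Theorem 1.1]{BO08}, there is a torsion free hyperbolic group $\Gamma$ with a normal subgroup $N$ such that $N$ is a quotient of $\Gamma_0$ and $\Gamma/N \cong \Z^2$.

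By \cite[Proposition 4.21]{CIOS23}, in the form recalled in \cite[Section 3.1]{CFQOT25}, there is an element $a \in \Gamma$ of infinite order whose normal closure $L$ has the following two properties. The quotient $\overline{\Gamma} = \Gamma/L$ is non-elementary, torsion free and hyperbolic. The group $L$ is the free product of the groups $t\langle a\rangle t^{-1}$, where $t$ runs through a transversal of $L$ in $\Gamma$. In particular, $L/[L,L] \cong \Z[\overline{\Gamma}]$ as a $\overline{\Gamma}$-module, with $a$ corresponding to $1$.

Put $B = NL/L$. Then $\overline{\Gamma}/B$ is the quotient of $\Z^2$ by a cyclic subgroup. So $B$ is nontrivial and has infinite index. Being torsion free with property~(T), the group $B$ is not virtually cyclic. It is icc, because nontrivial elements of $\overline{\Gamma}$ have cyclic centralizers.

Let $E$ be the quotient of $NL/[L,L]$ by its normal subgroup $\Z[B] \subset \Z[\overline{\Gamma}]$, and put $M = \Z[\overline{\Gamma}]/\Z[B]$. Then $E/M = B$ and $M$ is free of infinite rank over $\Z[B]$. Since $\Gamma/N$ is abelian, $NL = N\langle a\rangle$. Since $a$ is trivial in $E$, the group $E$ is a quotient of $N$.
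\end{proof}

Write $M = M' \oplus M''$, where both summands are free of infinite rank. Put $E' = E/M''$ and fix a basis $(e_k)_{k \geq 0}$ of $M'$. Let $\Phi$ be the set of module homomorphisms $\phi : M' \to \Z[B]$ with $\phi(e_0) = 1$. With the topology of pointwise convergence, $\Phi \cong \Z[B]^\N$ is a Polish space without isolated points. The group $W_\phi = E'/\Ker\phi$ is an extension of $B$ by $\Z[B]$. It is icc and has property~(T).

\begin{proposition}\label{prop.generic}
The set of $\phi \in \Phi$ for which $W_\phi$ satisfies $(*)$ is comeager.
\end{proposition}
\begin{proof}
Let $\gamma : W_1 \to W_2$ be an isomorphism between finite index subgroups of $W_\phi$. A finite index subgroup of $B$ has no nontrivial abelian normal subgroup. So $W_i \cap \Z[B]$ is the largest abelian normal subgroup of $W_i$, and $\gamma$ induces an isomorphism $\overline{\gamma}$ between finite index subgroups of $B$. We call such an isomorphism \emph{virtually inner} if it agrees with an inner automorphism of $B$ on a finite index subgroup.

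{\bf Step 1:} if $\overline{\gamma}$ is virtually inner, then $\gamma$ is the restriction of an inner automorphism.

We may assume that $\gamma(w)w^{-1} \in \Z[B]$ for all $w$ in a finite index subgroup $W_3 < W_1$. This map is a $1$-cocycle. By property~(T), there is a real valued $\xi \in \ell^2(B)$ with $\gamma(w)w^{-1} = \xi - w\xi$ for all $w \in W_3$, see \cite[Theorem 2.12.4]{BHV08}. Modulo $\Z$, the function $\xi$ is constant on the infinite orbits of $W_3$ and tends to zero at infinity. So $\xi$ is integer valued, which means that $\xi \in \Z[B]$. We get $\gamma = \Ad\xi$ on $W_3$. Since $W_\phi$ is icc, the same holds on $W_1$.

{\bf Step 2:} countably many closed sets cover all $\phi$ for which $(*)$ fails.

Consider the finitely generated subgroups $R < E' \times E'$ with the following two properties. The first projection of $R$ has finite index in $E'$. The image of $R$ in $B \times B$ is the graph of an isomorphism $\overline{\gamma} : B_1 \to B_2$ between finite index subgroups that is not virtually inner. There are countably many such $R$. For each of them, define the closed set
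$$\Phi_R = \bigl\{\phi \in \Phi \bigm| \text{for all $(x,y) \in R \cap (M' \times M')$, we have $\phi(x) = 0$ iff $\phi(y) = 0$}\bigr\} \; .$$
Assume that $\gamma : W_1 \to W_2$ violates $(*)$ for $W_\phi$. Take finitely many generators $x_i$ of the preimage of $W_1$ in $E'$, and choose $y_i \in E'$ lifting their images under $\gamma$. By step 1, the group $R$ generated by the $(x_i,y_i)$ has the two properties above. Since $R$ maps onto the graph of $\gamma$, we have $\phi \in \Phi_R$.

{\bf Step 3:} each $\Phi_R$ has empty interior.

Choose $n \geq 1$ and elements $y_k \in M'$ such that $(ne_k,y_k) \in R$ for all $k \geq 0$. Assume that $\phi$ is an interior point of $\Phi_R$. For $k \geq 1$ and $x \in \Z[B]$, let $\phi_x$ be obtained from $\phi$ by changing its value at $e_k$ to $x$. Fix $k$ so large that all $\phi_x$ belong to $\Phi_R$ and that $y_0$ does not involve $e_k$. Put $u = \phi(y_0)$. Since $\phi(ne_0) \neq 0$, we have $u \neq 0$.

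Let $u' \in \Z[B]$ be the coefficient of $e_k$ in $y_k$. Since $\phi_0(ne_k) = 0$, also $\phi_0(y_k) = 0$. Hence $\phi_x(y_k) = u'x$ for all $x$. For $b \in B_1$, conjugation inside $R$ shows that $(nbe_0,\overline{\gamma}(b)y_0) \in R$. Since $\phi_b(ne_k - nbe_0) = 0$, it follows that
$$u'b = \phi_b(y_k) = \phi_b(\overline{\gamma}(b)y_0) = \overline{\gamma}(b)u \; .$$
Taking $b=e$, we find $u' = u$. So the finite nonempty support of $u$ is invariant under the action $t \mapsto \overline{\gamma}(b)tb^{-1}$ of $B_1$. A finite index subgroup of $B_1$ fixes a point $t$. On this subgroup $\overline{\gamma} = \Ad t$, which is a contradiction.
\end{proof}

\section{\boldmath Lack of W$^*$-superrigidity}\label{sec.lack}

We end with two simple obstructions. The first shows that one cannot prescribe the virtual center in Theorem \ref{thm.A}. The second explains why automorphisms have to be controlled when the center has torsion. For torsion free centers, the corresponding assumption in \cite[Theorem 4.2]{DV24b} is only that the automorphism group of the quotient is countable.

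\begin{proposition}
Let $G$ be a countable group. In both of the following cases, $G$ is not W$^*$-superrigid.
\begin{enuma}
\item The virtual center of $G$ is $\Sigma = \Z/9\Z \rtimes (\Z/9\Z)^\times$.
\item The group $G$ is perfect, its center $C$ has an element of order $2$, and a countable group of automorphisms of $G$ acts ergodically on $\Chat$.
\end{enuma}
\end{proposition}
\begin{proof}
(a) As the holomorph of a cyclic group of odd order, $\Sigma$ has trivial center and only inner automorphisms. So $G = \Sigma \times G_1$ with $G_1$ icc. Let $\Sigma' < \mathrm{GL}_3(\mathbb{F}_3)$ be the group of upper triangular matrices with diagonal $(\pm 1,1,1)$. Both $\Sigma$ and $\Sigma'$ have order $54$, have $S_3 \times \Z/3\Z$ as a quotient and have an irreducible representation of dimension $6$. That representation is induced from a faithful irreducible representation of $\Z/9\Z$, resp.\ of the Heisenberg group. So both group algebras are isomorphic with $L(S_3 \times \Z/3\Z) \oplus M_6(\C)$, and $L(G) \cong L(\Sigma' \times G_1)$. The virtual center $\Sigma'$ of $\Sigma' \times G_1$ has no element of order $9$.

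(b) Let $F < C$ have order $2$. The projections $p_F$ and $1-p_F$ correspond to subsets of $\Chat$ of equal measure. By ergodicity, automorphisms of $G$ map one of them piecewise onto the other. So $L(G)(1-p_F) \cong L(G)p_F \cong L(G/F)$, and $L(G) \cong L(G/F \times \Z/2\Z)$. The group $G/F \times \Z/2\Z$ is not perfect.
\end{proof}

\section{Proof of Theorem \ref{thm.A}}\label{sec.proof}

We use the notation of Section \ref{sec.groups}. As in \cite[Theorem C]{CFQOT25}, where $C$ is finitely generated, the central extension is obtained as a quotient of a larger wreath-like product. Since $M''$ is free of infinite rank, there is a surjective module homomorphism $\chi : M'' \to C$, where $B$ acts trivially on $C$. For $\phi \in \Phi$, define
$$G_\phi = E/(\Ker\phi \oplus \Ker\chi) \; .$$
This group is perfect and has property~(T). It is an extension of $B$ by the module $C \oplus \Z[B]$. So $G_\phi$ belongs to class $\cW$, with $\cZ(G_\phi) = C$ and $G_\phi/C = W_\phi$.

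By Proposition \ref{prop.generic}, there are $2^{\aleph_0}$ elements $\phi \in \Phi$ for which $W_\phi$ satisfies $(*)$. For each of them, statement (a) and the direct implications in (b) and (c) follow from Theorems \ref{thm.B} and \ref{thm.generic}. The converse implications in (b) and (c) hold for all countable groups, see \cite[Lemma 2.5]{DV24b}.

It remains to count the virtual isomorphism classes. If $G_\phi$ and $G_{\phi'}$ are virtually isomorphic, then $W_\phi$ and $W_{\phi'}$ are commensurable, by Section \ref{sec.graphs}. An icc group satisfying $(*)$ is isomorphic with its abstract commensurator. So when both groups satisfy $(*)$, we get $W_\phi \cong W_{\phi'}$. Distinct elements of $\Phi$ have distinct kernels, because $e_k - \phi(e_k)e_0 \in \Ker\phi$. The finitely generated group $E'$ has only countably many homomorphisms to a given countable group. So each virtual isomorphism class contains only countably many of our groups $G_\phi$, and there are $2^{\aleph_0}$ classes. \qed

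\end{document}
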